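# From the Boltzmann equation to the stochastic Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the stochastic incompressible Navier–Stokes–Fourier system from the three-dimensional hard-sphere Boltzmann equation with a random divergence-free force. The limit is global in time and needs no smallness or regularity of the fluid data. It holds for every family of DiPerna–Lions-type solutions, and we construct non-anticipating solutions of this type. Only the time integral of the force has to converge. The result therefore covers rapidly mixing forces, with any ratio of correlation time to collision time, as well as white noise, random kicks and fractional noise.

## 1. Introduction

Debussche and Vovelle [DV1] set out "to study the limit of kinetic equations to fluid models in the presence of randomness". From a linear relaxation model driven by a mixing process $m(t/\varepsilon^2,x)$ they obtained a linear stochastic heat equation. The central case of their program is the passage from the Boltzmann equation

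$$\partial_tf+\varepsilon^{-1}v\cdot\nabla_xf+\varepsilon\,\partial_tW^\varepsilon(t,x)\cdot\nabla_vf=\varepsilon^{-2}Q(f)\tag{1.1}$$

to the stochastic Navier–Stokes–Fourier system

$$du+P(u\cdot\nabla u)\,dt=\nu\Delta u\,dt+dW,\qquad \operatorname{div}u=0,\qquad\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta.\tag{1.2}$$

Here $P$ is the Leray projector. The time scale of [DV1] corresponds to $\varepsilon\partial_tW^\varepsilon=m(t/\varepsilon^2,x)$.

**Previous results.**

* *No force.* Golse and Saint-Raymond [GS2, GS3], completing the program of [BGL], proved that renormalized solutions converge to Leray solutions. Levermore and Masmoudi [LeM] treated more general kernels on the torus.
* *Deterministic forces.* Briant, Debussche and Vovelle [BDV] treated forces that stay bounded on the fluid scale, in a perturbative Sobolev framework. Arsénio and Saint-Raymond [AS] treated self-induced electromagnetic forces.
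* *Stochastic limits.* The successors of [DV1] cover radiative transfer [DDV], randomly forced or perturbed linear collision models [DV2, CV], a spray model [DRV] and unbounded driving processes [R]. Their limits are scalar equations for the density.
* *The stochastic Boltzmann equation.* Punshon-Smith and Smith [PS] constructed renormalized martingale solutions for bounded integrable kernels. They left the derivation of stochastic fluid equations to future work.
* *Thermal noise.* For this different problem, linear fluctuating equations have been derived at equilibrium (see [BGSS, §5]), and Wu [Wu] proved convergence of Hamiltonians for a nonlinear model.

**What is new.** We prove that (1.1) converges to (1.2), globally in time and for large data. To our knowledge this is the first derivation of the nonlinear stochastic Navier–Stokes equations from the Boltzmann equation. The fluid-scale force $\partial_tW^\varepsilon$ may diverge at any rate as $\varepsilon\to0$, and need not be a function of time at all.

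We require the force to be divergence-free and $C^2$ in space. As in the deterministic theory, convergence in three dimensions is along subsequences once strong solutions are no longer available.

**Method.** We remove $\partial_tW^\varepsilon$ by a space-dependent Galilean transformation, in the spirit of Doss and Sussmann. This has three costs.

1. The entropy balance acquires a stress term of apparent size $1/\varepsilon$. We absorb it in the entropy production (§3).
2. The transport operator acquires coefficients that are rough in time. We obtain compactness directly from its characteristics (§4).
3. The stress can concentrate. We identify its work by comparing two forms of the momentum equation, which gives the exact energy inequality (§6).

We borrow the square-root renormalization and the relaxation estimate from [GS3], and the use of dispersion for uniform integrability from [GS1]. Weighted bounds like Lemma 5(c) appear in [AS]. The treatment of sound waves is from [LM1]. All of these are proved below in the form we need.

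## 2. Setting and results

### 2.1 Notation

Let $\mathbb T=\mathbb R^3/\mathbb Z^3$, let $0<\varepsilon\le1$, and fix any $T>0$. The projector $P$ preserves constants. The collision operator is

$$Q(F)=Q^+(F)-Q^-(F)=\int_{\mathbb R^3\times S^2}(F'F_*'-FF_*)\,b\,dw_*d\omega,\qquad b=|(w-w_*)\cdot\omega|,$$

where $w'=w-((w-w_*)\cdot\omega)\omega$ and $w'_*=w+w_*-w'$. Put

$$M=(2\pi)^{-3/2}e^{-|w|^2/2},\qquad \ell=1+|w|,\qquad d\mu=bMM_*\,dw\,dw_*d\omega,$$

$$\langle\phi\rangle=\int\phi M\,dw,\qquad[\phi]=\int\phi\,bM_*\,dw_*d\omega,\qquad\overline\nabla\phi=\phi'+\phi_*'-\phi-\phi_*.$$

Note that $b\le\ell\ell_*$. We write $|\cdot|_M$ and $|\cdot|_\mu$ for the norms of $L^2(Mdw)$ and $L^2(\mu)$, and $\|\cdot\|$ for that of $L^2(\mathbb T)$. The spaces $L^p_M$ and $L^2_\mu$ refer to the measures $dt\,dx\,Mdw$ and $dt\,dx\,d\mu$.

The linearized operator $L\phi=-[\overline\nabla\phi]$ satisfies $\langle\phi L\phi\rangle=\frac14|\overline\nabla\phi|_\mu^2$. Let $\Pi$ be the orthogonal projection onto $\ker L=\operatorname{span}\{1,w,|w|^2\}$. We use two classical facts (see [GS3, §§2–3]).

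**(L1)** For $\phi\in L^2(Mdw)$ and $d\tilde\mu=d\mu/(1+\int b\,d\omega)$, we have $|\phi-\Pi\phi|_M\le C\|\overline\nabla\phi\|_{L^2(\tilde\mu)}$.

**(L2)** Let $A=w\otimes w-\frac13|w|^2I$ and $B=\frac12w(|w|^2-5)$. There are unique $\hat A,\hat B\in L^2(\ell^2Mdw)$ orthogonal to $\ker L$ with $L\hat A=A$ and $L\hat B=B$. By isotropy, $\langle\hat A_{ij}B_k\rangle=\langle \hat B_kA_{ij}\rangle=0$ and

$$\langle\hat A_{ij}A_{kl}\rangle=\nu(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}),\qquad\langle\hat B_iB_j\rangle=\tfrac52\kappa\,\delta_{ij}.$$

This defines $\nu,\kappa>0$.

With $h(r)=r\log r-r+1$, the entropy and its production are

$$H(F)=\int_{\mathbb T}\langle h(F/M)\rangle dx,\qquad D(F)=\frac14\int(F'F'_*-FF_*)\log\frac{F'F'_*}{FF_*}\,b\,dx\,dw\,dw_*d\omega.$$

### 2.2 Kinetic solutions

Let $\mathcal W$ be the Skorokhod space of càdlàg paths $W$ on $[0,T]$ with $W(0)=0$ and values in the divergence-free fields of $C^2(\mathbb T;\mathbb R^3)$. A convergent sequence in $\mathcal W$ is bounded in $L^\infty_tC^2_x$ and converges in $L^p_tC^2_x$ for all $p<\infty$.

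Given $W\in\mathcal W$, set $F(t,x,w)=f(t,x,w+\varepsilon W(t,x))$. Since $Q$ commutes with velocity translations, for smooth $W$ equation (1.1) is equivalent to

$$\mathcal TF=\varepsilon^{-2}Q(F),\qquad\mathcal T=\partial_t+(\varepsilon^{-1}w+W)\cdot\nabla_x+a\cdot\nabla_w,\qquad a=-(w+\varepsilon W)\cdot\nabla W.\tag{2.1}$$

We take (2.1) as the meaning of (1.1) for all $W\in\mathcal W$. For Brownian $W$ this is the Doss–Sussmann form of the Stratonovich equation. A jump of $W$ is a velocity kick.

The vector field in $\mathcal T$ is divergence-free, $C^1$ in $(x,w)$, and grows at most linearly. It generates a flow $\Phi_{s,t}$ of volume-preserving $C^1$ diffeomorphisms. Write $\phi^\sharp(t,\cdot)=\phi(t,\Phi_{0,t}(\cdot))$. Since $\operatorname{div}W=0$,

$$\mathcal TM=\sigma M,\qquad\sigma=-a\cdot w=A:\nabla W+\varepsilon\,w\cdot(W\cdot\nabla W).$$

**Definition.** A *solution* with datum $f^{in}$ is a function $F\ge0$ with $H(F)\in L^\infty(0,T)$ such that the following hold for some nonnegative symmetric matrix-valued measure $\mathfrak m\in L^\infty(0,T;\mathcal M(\mathbb T))$. Put

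$$\rho=\int F\,dw,\qquad J=\varepsilon^{-1}\int wF\,dw,\qquad S=\varepsilon^{-2}\Big(\int w\otimes w\,F\,dw+\mathfrak m\Big).$$

**(S1)** For a.e. $(x,w)$, $Q^\pm(F)^\sharp\in L^1(0,T)$ and $F^\sharp(t)=f^{in}+\varepsilon^{-2}\int_0^tQ(F)^\sharp ds$ for all $t$.

**(S2)** $\partial_tJ+W\cdot\nabla J+J\cdot\nabla W+\rho\,W\cdot\nabla W+\operatorname{div}S=0$ in distributions.

**(S3)** With $\mathcal E=\varepsilon^{-2}\big(H(F)+\frac12\int_{\mathbb T}\operatorname{tr}\mathfrak m\big)$, for a.e. $t$,

$$\mathcal E(t)+\varepsilon^{-4}\int_0^tD(F)\le\varepsilon^{-2}H(f^{in})-\int_0^t\!\!\int_{\mathbb T}\big(S:\nabla W+J\cdot(W\cdot\nabla W)\big).$$

Smooth, rapidly decaying solutions satisfy (S2) and (S3) with $\mathfrak m=0$ and with equality. For $W=0$ these are the solutions of [DL], in mild form, with the defect measure of [LM2]. We do not assume uniqueness.

**Theorem 1 (existence).** *For every $\varepsilon$, every $W\in\mathcal W$ and every $f^{in}\ge0$ with $H(f^{in})<\infty$, there is a solution.*

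*If $W$ is an adapted process on $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, then an extension of this space carries a random solution that is non-anticipating: the conditional law of $F|_{(0,t)}$ given $\mathcal F$ is $\mathcal F_t$-measurable.*

### 2.3 The hydrodynamic limit

The physical velocity and temperature fluctuations are

$$u^\varepsilon=\frac1\varepsilon\int vf_\varepsilon\,dv,\qquad\theta^\varepsilon=\frac1\varepsilon\int\Big(\frac{|v|^2}5-1\Big)(f_\varepsilon-M)\,dv.$$

Let $\varepsilon\to0$ along a sequence. We assume that the initial data are deterministic and satisfy

$$\varepsilon^{-2}H(f^{in}_\varepsilon)\to E_0<\infty,\qquad(Pu^\varepsilon(0),\theta^\varepsilon(0))\to(u^{in},\theta^{in})\ \text{ in distributions}.\tag{I}$$

They are *well prepared* if $E_0=\frac12\|u^{in}\|^2+\frac54\|\theta^{in}\|^2$. Every pair in $L^2$ with $\operatorname{div}u^{in}=0$ arises from such data: take $M(1+\varepsilon k\mathbf 1_{|k|\le\varepsilon^{-1/2}})$ with $k=u^{in}\cdot v+\frac12\theta^{in}(|v|^2-5)$.

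A *weak solution* of (1.2) driven by $W\in\mathcal W$ is a pair $(u,\theta)$ such that $z=u-W$ and $\theta$ belong to $C_w([0,T];L^2)\cap L^2_tH^1_x$, start from $(u^{in},\theta^{in})$, and satisfy

$$\partial_tz+P\operatorname{div}(u\otimes u)=\nu\Delta u,\qquad\operatorname{div}u=0,\qquad\partial_t\theta+\operatorname{div}(u\theta)=\kappa\Delta\theta.\tag{2.2}$$

It is a *Leray solution* if, for all $t$,

$$\tfrac12\|z(t)\|^2+\int_0^t\!\!\int_{\mathbb T}\big(\nu\nabla u:\nabla z+z\cdot(u\cdot\nabla W)\big)\le\tfrac12\|u^{in}\|^2.\tag{2.3}$$

It is *strong* on $[0,T']$ if $z\in C([0,T'];H^1)\cap L^2(0,T';H^2)$.

The field $W$ contributes only lower-order terms and an $L^\infty_tL^2_x$ source to the equation for $z$. The classical estimates [T] therefore give a strong solution for a positive time when $u^{in}\in H^1$. It exists on all of $[0,T]$ if $u^{in}$ and $W$ are also *planar*, that is, independent of $x_3$ with zero third component.

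**Theorem 2 (pathwise limit).** *Assume (I) and $W^\varepsilon\to W$ in $\mathcal W$. Let $F_\varepsilon$ be any solutions driven by $W^\varepsilon$.*

*(a) Along a subsequence, $u^\varepsilon\to u$ in distributions and*
$$(Pu^\varepsilon-W^\varepsilon,\theta^\varepsilon)\to(u-W,\theta)\quad\text{in }L^\infty(0,T;H^{-2}),$$
*where $(u,\theta)$ is a weak solution driven by $W$.*

*(b) For well-prepared data, every such limit is a Leray solution.*

*(c) If the data are well prepared and a strong solution $(u,\theta)$ exists on $[0,T']$, then the whole sequence satisfies*
$$\varepsilon^{-1}(f_\varepsilon-M)\to\big(u\cdot v+\tfrac12\theta(|v|^2-5)\big)M\quad\text{in }L^1\big((0,T')\times\mathbb T\times\mathbb R^3;(1+|v|^2)\,dt\,dx\,dv\big).$$

**Theorem 3 (stochastic limit).** *Assume (I). Let $W^\varepsilon\to W$ in law in $\mathcal W$, and let $F_\varepsilon$ be any random solutions.*

*(a) The triples $(W^\varepsilon,Pu^\varepsilon,\theta^\varepsilon)$ are tight in $\mathcal W\times L^2(0,T;H^{-2})$. Under every limit law, $(u,\theta)$ is a.s. a weak solution driven by $W$. For well-prepared data it is a.s. a Leray solution.*

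*(b) Suppose that $W$ is an $H^4$-valued Wiener process, with covariance $\mathcal C$ on $L^2$. Suppose also that $(W^\varepsilon,F_\varepsilon)$ is adapted to a filtration $\mathcal G^\varepsilon$ and that, for $s<t$,*
$$\sup_\varepsilon\mathbb E\|W^\varepsilon(t)\|^2<\infty,\qquad\mathbb E\big\|\mathbb E[W^\varepsilon(t)-W^\varepsilon(s)\mid\mathcal G_s^\varepsilon]\big\|\to0.\tag{2.4}$$
*Then every limit is a martingale solution of (1.2): $W$ is a Wiener process for the filtration generated by $(W,u,\theta)$. For well-prepared data, a.s. for all $t$,*
$$\tfrac12\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\le\tfrac12\|u^{in}\|^2+\int_0^t(u,dW)+\tfrac t2\operatorname{Tr}\mathcal C.\tag{2.5}$$

*(c) Suppose that the data are well prepared, $u^{in}\in H^1$, and $u^{in}$ and $W$ are planar. Then the whole sequence converges in law to the unique strong solution. The convergence in Theorem 2(c) holds in law, with $T'=T$.*

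Part (b) applies to non-anticipating solutions with white-noise forcing $W^\varepsilon=W$. Part (a) also covers fractional Brownian motions and Lévy processes. The next statement is the Boltzmann counterpart of the theorem of [DV1].

**Corollary 4 (mixing forces).** *Let $(m(t))_{t\in\mathbb R}$ be a bounded, stationary, ergodic, càdlàg process with values in the divergence-free fields of $H^4$. Let $(\mathcal F_t)$ be its natural filtration, and assume*
$$\int_0^\infty\big\|\mathbb E[m(t)\mid\mathcal F_0]\big\|_{L^\infty(\Omega;H^4)}dt<\infty.$$
*Let $\delta_\varepsilon\to0$ at any rate, and take the force in (1.1) to be $(\varepsilon/\delta_\varepsilon)\,m(t/\delta_\varepsilon^2,x)$. Under (I), Theorem 3(a) and (b) apply to all non-anticipating solutions, with*
$$\mathcal C=\int_{\mathbb R}\mathbb E[m(0)\otimes m(t)]\,dt.$$

## 3. The entropy bound

In §§3–6 we assume the hypotheses of Theorem 2. The objects $\mathcal T,\Phi,a,\sigma$ are built from $W^\varepsilon$, and constants are independent of $\varepsilon$. Dropping the index $\varepsilon$, set

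$$G=\frac FM,\qquad g=\frac{G-1}\varepsilon,\qquad\gamma=\frac{2(\sqrt G-1)}\varepsilon,\qquad k=\Pi\gamma,\qquad\gamma_\flat=\min(|\gamma|,\varepsilon^{-1}),$$

$$\eta=\varepsilon^{-2}\langle h(G)\rangle,\qquad q=2\varepsilon^{-2}\big(\sqrt{G'G_*'}-\sqrt{GG_*}\big).$$

The inequalities $h(r)\ge(\sqrt r-1)^2$ and $(r-s)\log(r/s)\ge4(\sqrt r-\sqrt s)^2$ give

$$|\gamma|_M^2\le4\eta,\qquad\tfrac14\int_{\mathbb T}|q|_\mu^2\,dx\le\varepsilon^{-4}D(F).\tag{3.1}$$

We also have the identities

$$g=\gamma+\tfrac\varepsilon4\gamma^2,\qquad\overline\nabla\gamma=\varepsilon q-\tfrac\varepsilon2(\gamma'\gamma_*'-\gamma\gamma_*),\tag{3.2}$$

and, along almost every characteristic,

$$\mathcal TG=-\sigma G+\big[q\sqrt{GG_*}+\tfrac{\varepsilon^2}4q^2\big].\tag{3.3}$$

**Lemma 5.** *At a.e. $(t,x)$, each of the following is at most $C(\eta+|q|_\mu)$:*
$$\text{(a) }\varepsilon^{-1}|\gamma-k|_M,\qquad\text{(b) }|\gamma_\flat^2|_M,\qquad\text{(c) }\langle\ell^2\gamma^2\rangle,\qquad\text{(d) }\varepsilon^{-1}|\langle Ag\rangle|.$$

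*Proof.* (a) Apply (L1) and (3.2). Both $\gamma\gamma_*$ and $\gamma'\gamma'_*$ have $L^2(\tilde\mu)$ norm at most $|\gamma|_M^2$.

(b) From $\gamma_\flat^2\le\gamma_\flat|k|+\varepsilon^{-1}|\gamma-k|$ we get $\gamma_\flat^2\le k^2+2\varepsilon^{-1}|\gamma-k|$. Now use (a) and $|k|\le C\ell^2|\gamma|_M$.

(c) Where $\log G\ge2+\ell^2/8$, we have $h(G)\ge G\ell^2/8$, and hence $\ell^2\gamma^2\le32\varepsilon^{-2}h(G)$. Elsewhere $|\gamma|\le C\varepsilon^{-1}e^{\ell^2/16}$, so as in (b),
$$\gamma^2\le k^2+C\varepsilon^{-1}e^{\ell^2/16}|\gamma-k|.$$
Since $\ell^2e^{\ell^2/16}\in L^2(Mdw)$, part (a) gives the bound.

(d) Since $A\perp\ker L$, we have $\langle Ag\rangle=\langle A(\gamma-k)\rangle+\frac\varepsilon4\langle A\gamma^2\rangle$. Use (a) and (c). ∎

Because $\operatorname{div}W^\varepsilon=0$, only the traceless part $S^\circ$ of $S$ appears in (S3). By Lemma 5,

$$\|S^\circ\|_{\mathcal M(\mathbb T)}+\|J\|_{L^1(\mathbb T)}\le C\Big(1+\mathcal E+\int_{\mathbb T}|q|_\mu dx\Big).$$

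Insert this in (S3), and use (3.1) and $C|q|_\mu\le\frac18|q|_\mu^2+C'$. Gronwall's lemma gives

$$\|\mathcal E\|_{L^\infty(0,T)}+\|q\|_{L^2_\mu}+\|\ell\gamma\|_{L^2_M}+\|S^\circ\|_{L^2(0,T;\mathcal M)}\le C.\tag{3.4}$$

In particular $\eta$ is bounded in $L^\infty_tL^1_x$, and $G\to1$ in measure for $dt\,dx\,Mdw$.

## 4. Compactness

### 4.1 Truncations and characteristics

For $K\ge2$, choose a smooth $\beta_K$ with $0\le\beta_K'\le1$, with $\beta_K(r)=r-1$ on $[0,K]$, and with $\beta'_K=0$ on $[2K,\infty)$. Put $g_K=\beta_K(G)/\varepsilon$. Then $|g_K|\le C_K\gamma_\flat$ everywhere, and $|\gamma|\le2|g_K|$ where $G\le K$. We claim that

$$\|\varepsilon\mathcal Tg_K\|_{L^1_M}+\|\varepsilon\mathcal T(g_K^2)\|_{L^1_M}\le C_K.\tag{4.1}$$

Indeed, (3.3) and $\sqrt{G_*}=1+\varepsilon\gamma_*/2$ give
$$|\varepsilon\mathcal Tg_K|\le C_K\big(\ell^2+\big[\,|q|(1+\varepsilon|\gamma_*|)+\varepsilon^2q^2\big]\big).$$
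Moreover $|g_K|(1+\varepsilon|\gamma_*|)\le C_K(|\gamma|+|\gamma_*|)$ and $\varepsilon|g_K|\le C_K$. So (4.1) follows from Cauchy–Schwarz and (3.4).

In the fast time $s=t/\varepsilon$, the characteristics solve $\dot x=w+\varepsilon W^\varepsilon$ and $\dot w=\varepsilon a$. The fields $W^\varepsilon$ and $a$ are bounded in $C^1_{x,w}$ on bounded sets of velocities. By Gronwall's lemma, for $|s|\le1$, $|w|\le R+1$ and small $\varepsilon$,

$$\Phi_{t,t+\varepsilon s}(x,w)=(x+sw+r,\ w+r'),\qquad|r|+|r'|+|\nabla_wr|\le C_R\,\varepsilon.\tag{4.2}$$

For $0<\tau\le1$, the map $\Psi(t,x,w)=(t+\varepsilon\tau,\Phi_{t,t+\varepsilon\tau}(x,w))$ preserves Lebesgue measure. Let $O_R=(0,T-\varepsilon)\times\mathbb T\times B_R$. Integrating (4.1) along characteristics gives

$$\|g_K^j-g_K^j\circ\Psi\|_{L^1(O_R)}\le C_{K,R}\,\tau,\qquad j=1,2.\tag{4.3}$$

### 4.2 No concentration

**Proposition 6.** *The functions $|k|_M^2$ are uniformly integrable on $(0,T)\times\mathbb T$, and $\ell^{1/2}(\gamma-k)\to0$ in $L^2_M$.*

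*Proof.* Let $E_\lambda=\{(t,x):\eta>\lambda\}$. Almost every time section of $E_\lambda$ has measure at most $C/\lambda$. We first prove

$$\lim_{\lambda\to\infty}\limsup_{\varepsilon\to0}\int_{E_\lambda}|\gamma|_M^2\,dt\,dx=0.\tag{4.4}$$

By (3.4), the region $|w|>R$ contributes at most $C/R^2$, and the times $t>T-\varepsilon$ contribute at most $C\varepsilon$. For $K\ge e^2$, the region $G>K$ contributes at most $C/\log K$, because there $\gamma^2\le8\varepsilon^{-2}h(G)/\log K$. By (4.3), the rest is at most
$$C_{K,R}\,\tau+4\int_{O_R}\mathbf 1_{E_\lambda}\;g_K^2\circ\Psi.$$
After the change of variables $\Psi$, the last integral is at most
$$\int_{\varepsilon\tau}^T\!\int_{\mathbb T}\int_{B_{R+1}}g_K^2(t,x,w)\,\mathbf 1_{E_\lambda}(t-\varepsilon\tau,\ x-\tau w+r)\,dw\,dx\,dt.$$

Take $\tau(R+1)<1/4$. By (4.2), for small $\varepsilon$ the map $w\mapsto x-\tau w+r$ is injective from $B_{R+1}$ into $\mathbb T$, with Jacobian at least $\tau^3/2$ in absolute value. The indicator therefore restricts $w$ to a set of measure at most $C/(\lambda\tau^3)$. By Cauchy–Schwarz in $w$ and Lemma 5(b), the integral is at most $C_{K,R}(\lambda\tau^3)^{-1/2}$. Now let $\varepsilon\to0$, then $\lambda\to\infty$, then $\tau\to0$, and finally $K,R\to\infty$. This proves (4.4).

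Since $|k|_M^2\le|\gamma|_M^2\le4\eta$, uniform integrability follows.

Outside $E_\lambda$ we have $|\gamma-k|_M\le C\varepsilon(\lambda+|q|_\mu)$. On $E_\lambda$ we have $|\gamma-k|_M\le|\gamma|_M$. Hence $\gamma-k\to0$ in $L^2_M$. Interpolation with (3.4) supplies the weight. ∎

**Lemma 7.** *Let $\Theta:[0,\infty)\to\mathbb R$ be bounded, measurable and differentiable at $1$, with $\Theta(1)=0$. Then for every $N$,*
$$\ell^N\big(\varepsilon^{-1}\Theta(G)-\Theta'(1)k\big)\to0\quad\text{in }L^2_M.$$

*Proof.* Write $\varepsilon^{-1}\Theta(G)=\vartheta(G)\gamma$, where $\vartheta$ is bounded, continuous at $1$, and $\vartheta(1)=\Theta'(1)$. The difference is
$$\vartheta(G)(\gamma-k)+(\vartheta(G)-\vartheta(1))k.$$
It tends to $0$ in $L^2_M$ by Proposition 6 and the convergence of $G$ in measure. It is also bounded by $C(\gamma_\flat+|k|)$. By Lemma 5(b), it is thus bounded in $L^2_M$ with every polynomial weight. Interpolate. ∎

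In particular, in $L^2_M$ with every polynomial weight,

$$g_2-k\to0,\qquad\gamma\mathbf 1_{G\le2}-k\to0,\qquad\varepsilon^{-1}\mathbf 1_{G>2}\to0.\tag{4.5}$$

### 4.3 No spatial oscillation

**Proposition 8.** *Let $P_N$ be the projection onto spatial Fourier modes of size at most $N$. Then*
$$\lim_{N\to\infty}\limsup_{\varepsilon\to0}\|k-P_Nk\|_{L^2_M}=0.$$

*Proof.* Write $k=\sum_jc_j(t,x)e_j(w)$ in a basis of $\ker L$. Choose $\varphi_i\in C_c^\infty(B_1)$ with $\int\varphi_ie_j\,dw=\delta_{ij}$. By (4.3) and (4.5), in $L^1((0,T-\varepsilon)\times\mathbb T)$,
$$c_i=\sum_j\int\varphi_i(w)\,e_j(w+r')\,c_j(t+\varepsilon\tau,\ x+\tau w+r)\,dw+O(\tau)+o(1).$$
The substitution $y=w+r/\tau$ is $O(\varepsilon/\tau)$-close to the identity in $C^1$. Hence, for fixed $\tau$,
$$c_i=\sum_j\int(\varphi_ie_j)(y)\,c_j(t+\varepsilon\tau,\ x+\tau y)\,dy+O(\tau)+o(1).$$
The spatial gradient of this convolution is $O(1/\tau)$ in $L^1$. The times $t>T-\varepsilon$ contribute $O(\varepsilon)$. Therefore
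$$\limsup_{\varepsilon\to0}\sup_{|y|\le\delta}\|c_i(\cdot,\cdot+y)-c_i\|_{L^1_{t,x}}\le C(\tau+\delta/\tau).$$
Take $\tau=\sqrt\delta$ and let $\delta\to0$. Since $c_i^2$ is uniformly integrable, the corresponding modulus in $L^2_{t,x}$ also tends to $0$. Plancherel's theorem finishes the proof. ∎

## 5. Proof of Theorem 2(a)

### 5.1 Approximate conservation laws

Write $\beta=\beta_2$. Let $\chi(w)=\chi_0(\varepsilon^{1/4}w)$, where $\chi_0\in C_c^\infty(B_2;[0,1])$ equals $1$ on $B_1$. Every polynomially weighted $L^2(Mdw)$ norm of $1-\chi$ or $\nabla\chi$ is smaller than any power of $\varepsilon$. Below, $o(1)$ refers to $L^1((0,T)\times\mathbb T)$ unless another space is named.

By (3.3),

$$\varepsilon\mathcal T(Mg_2)=M\sigma\big(\beta(G)-G\beta'(G)\big)+M\beta'(G)\big[q\sqrt{GG_*}+\tfrac{\varepsilon^2}4q^2\big].\tag{5.1}$$

The right side is integrable and the flow preserves volume. So (5.1) holds in distributions, with the initial value determined by $f^{in}_\varepsilon$.

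Test (5.1) against $\varepsilon^{-1}\xi\chi$ with $\xi\in\ker L$. Since $\beta(G)-G\beta'(G)=-1+O(\mathbf 1_{G>2})$, (4.5) gives

$$\partial_t\langle\xi\chi g_2\rangle+\operatorname{div}\big\langle(\varepsilon^{-1}w+W^\varepsilon)\xi\chi g_2\big\rangle+\big\langle k\,(w\cdot\nabla W^\varepsilon)\cdot\nabla_w\xi\big\rangle+\varepsilon^{-1}\langle\xi\sigma\rangle=\mathcal R_\xi+o(1).\tag{5.2}$$

Here, with $\alpha=\beta'(G)\sqrt G$,

$$\mathcal R_\xi=\frac1\varepsilon\int\xi\chi\,\alpha\sqrt{G_*}\,q\,d\mu+\frac\varepsilon4\int\xi\chi\,\beta'(G)\,q^2d\mu.$$

**Lemma 9.** *$\mathcal R_\xi=o(1)$.*

*Proof.* Since $|\xi\chi|\le C\varepsilon^{-1/2}$, the second term is $O(\varepsilon^{1/2})$ in $L^1$.

The function $(\varepsilon^{-1}+\frac12(k+k_*))q$ is even under $w\leftrightarrow w_*$ and odd under the exchange of primed and unprimed variables. As $\overline\nabla\xi=0$, its integral against $\xi\,d\mu$ vanishes. Subtracting this integral, the first term becomes $\int\xi Zq\,d\mu$, where

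$$Z=(\chi-1)\Big(\frac1\varepsilon+\frac k2\Big)+\chi\Big(\frac{\alpha-1}\varepsilon-\frac k2\Big)+\frac{\chi\alpha}2(\gamma_*-k_*)+\frac{\chi\alpha-1}2\,k_*.$$

It suffices to show that each of these four terms, multiplied by $\xi$, tends to $0$ in $L^2_\mu$.

* The first does by Gaussian decay.
* The second does by Lemma 7 with $\Theta(r)=\beta'(r)\sqrt r-1$.
* The third does by Proposition 6.
* The squared norm of the fourth is at most $C\iint|k|_M^2\,\langle\ell\xi^2(\chi\alpha-1)^2\rangle\,dt\,dx$. Here the first factor is uniformly integrable, and the second is bounded and tends to $0$ in measure. ∎

Define

$$z_\varepsilon=\langle w\chi g_2\rangle,\qquad\theta_\varepsilon=\big\langle(\tfrac15|w|^2-1)\chi g_2\big\rangle,\qquad p_\varepsilon=\big\langle\tfrac13|w|^2\chi g_2\big\rangle,$$

$$\mathsf A_\varepsilon=\varepsilon^{-1}\langle A\chi g_2\rangle,\qquad\mathsf B_\varepsilon=\varepsilon^{-1}\langle B\chi g_2\rangle.$$

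The first three are bounded in $L^\infty_tL^2_x$. By (4.5),

$$k=z_\varepsilon\cdot w+\tfrac12\theta_\varepsilon(|w|^2-5)+\tfrac15p_\varepsilon|w|^2+o(1)\quad\text{in }L^2_M.\tag{5.3}$$

For radial $\xi$, the last two terms on the left of (5.2) vanish, because $\operatorname{div}W^\varepsilon=0$ and $A\perp\ker L$. Thus

$$\partial_tz_\varepsilon+\varepsilon^{-1}\nabla p_\varepsilon+\operatorname{div}\mathsf A_\varepsilon+W^\varepsilon\cdot\nabla z_\varepsilon+(z_\varepsilon+W^\varepsilon)\cdot\nabla W^\varepsilon=o(1),\tag{5.4}$$

$$\partial_t\theta_\varepsilon+\tfrac25\operatorname{div}\mathsf B_\varepsilon+W^\varepsilon\cdot\nabla\theta_\varepsilon=o(1),\tag{5.5}$$

$$\partial_tp_\varepsilon+\tfrac5{3\varepsilon}\operatorname{div}z_\varepsilon+\tfrac23\operatorname{div}\mathsf B_\varepsilon+W^\varepsilon\cdot\nabla p_\varepsilon=o(1).\tag{5.6}$$

We next compare these truncated moments with the physical ones. For $|w|\le\varepsilon^{-1/4}$,
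$$\ell^2|g-\chi g_2|\le C\varepsilon^{-3/2}h(G).$$
For larger $|w|$, Young's inequality $sG\le h(G)+e^s$ gives
$$\ell^2|g-\chi g_2|\le C\varepsilon^{-1}\big(h(G)+e^{\ell^2/8}\big).$$
Integrating and substituting $v=w+\varepsilon W^\varepsilon$, we find, for a.e. $t$ and also at $t=0$,

$$\|u^\varepsilon-W^\varepsilon-z_\varepsilon\|_{L^1(\mathbb T)}+\|J-z_\varepsilon\|_{L^1(\mathbb T)}+\|\theta^\varepsilon-\theta_\varepsilon\|_{L^1(\mathbb T)}\le C\varepsilon^{1/2}.\tag{5.7}$$

### 5.2 The fluxes

Let $\zeta$ be $A$ or $B$. We have
$$\varepsilon^{-1}(g_2-\gamma)=\tfrac14\gamma^2\mathbf 1_{G\le2}+O(\varepsilon^{-1}|\gamma|\mathbf 1_{G>2}).$$
So (4.5) gives
$$\varepsilon^{-1}\langle\zeta\chi g_2\rangle=\varepsilon^{-1}\langle\zeta\gamma\rangle+\tfrac14\langle\zeta k^2\rangle+o(1).$$
By (L2) and (3.2),
$$\varepsilon^{-1}\langle\zeta\gamma\rangle=-\varepsilon^{-1}\int\hat\zeta\,\overline\nabla\gamma\,d\mu=-\int\hat\zeta q\,d\mu+\frac12\int\hat\zeta(\gamma'\gamma'_*-\gamma\gamma_*)\,d\mu.$$
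We may replace $\gamma$ by $k$ in the last integral, since Proposition 6 gives
$$|\gamma\gamma_*-kk_*|_\mu\le C|\ell^{1/2}(\gamma-k)|_M\,|\ell^{1/2}\gamma|_M=o(1).$$
Squaring $k'+k'_*=k+k_*$ gives $2(k'k'_*-kk_*)=-\overline\nabla(k^2)$. The last term is therefore $\frac14\langle\zeta k^2\rangle+o(1)$. Evaluating $\frac12\langle\zeta k^2\rangle$ from (5.3), we obtain

$$\begin{aligned}\mathsf A_\varepsilon&=z_\varepsilon\otimes z_\varepsilon-\tfrac13|z_\varepsilon|^2I-\int\hat Aq\,d\mu+o(1),\\ \mathsf B_\varepsilon&=(\tfrac52\theta_\varepsilon+p_\varepsilon)z_\varepsilon-\int\hat Bq\,d\mu+o(1).\end{aligned}\tag{5.8}$$

### 5.3 Viscosity and heat conduction

Extract a subsequence such that $(z_\varepsilon,\theta_\varepsilon,p_\varepsilon)\rightharpoonup(z,\theta,p)$ weakly-$*$ in $L^\infty_tL^2_x$ and $q\rightharpoonup\bar q$ in $L^2_\mu$. Set $u=z+W$. Then $k$, $\gamma$ and $g_2$ converge weakly to
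$$\bar k=z\cdot w+\tfrac12\theta(|w|^2-5)+\tfrac15p|w|^2.$$

Since $\alpha\sqrt{G_*}\to1$ in $L^2_\mu$, equation (5.1) gives in the limit
$$w\cdot\nabla_x\bar k+A:\nabla W=[\bar q].$$
The limit $\bar q$ has the symmetries of $q$, so $[\bar q]\perp\ker L$. Testing against $1$ and $w$ yields $\operatorname{div}z=0$ and $\nabla p=0$. What remains is $[\bar q]=A:\nabla u+B\cdot\nabla\theta$. By (L2),

$$\int\hat A\bar q\,d\mu=\nu(\nabla u+\nabla u^{\mathsf T}),\qquad\int\hat B\bar q\,d\mu=\tfrac52\kappa\nabla\theta.\tag{5.9}$$

In particular $u,\theta\in L^2_tH^1_x$.

Put $\phi=\hat A:\nabla u+\hat B\cdot\nabla\theta$, so that $L\phi=[\bar q]$. Then
$$\langle\phi L\phi\rangle=-\tfrac14\int\bar q\,\overline\nabla\phi\,d\mu\le\tfrac12|\bar q|_\mu\langle\phi L\phi\rangle^{1/2}.$$
With (3.1) and weak lower semicontinuity, this gives for every $t$

$$\liminf_{\varepsilon\to0}\varepsilon^{-4}\int_0^tD(F)\ge\int_0^t\big(\nu\|\nabla u\|^2+\tfrac52\kappa\|\nabla\theta\|^2\big).\tag{5.10}$$

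### 5.4 The nonlinear terms

Consider a Fourier coefficient of $Pz_\varepsilon$ or of $\theta_\varepsilon$, or the mean of $p_\varepsilon$. By (5.4)–(5.6) and (5.8), its time derivative is the sum of a bounded sequence in $L^2(0,T)$ and a null sequence in $L^1(0,T)$. By Arzelà–Ascoli, it converges uniformly in time.

Hence $(Pz_\varepsilon,\theta_\varepsilon)\to(z,\theta)$ in $C([0,T];H^{-1})$. By Proposition 8 and (5.3), the convergence also holds strongly in $L^2_{t,x}$. Together with (5.7) and $L^1\subset H^{-2}$, this proves the convergences in Theorem 2(a) and identifies the initial values.

Write $z_\varepsilon=Pz_\varepsilon+\nabla\psi_\varepsilon$ and $\tilde p_\varepsilon=p_\varepsilon-\int_{\mathbb T}p_\varepsilon$. Both $\nabla\psi_\varepsilon$ and $\tilde p_\varepsilon$ tend weakly to $0$. We claim that, in distributions,

$$P\operatorname{div}(\nabla\psi_\varepsilon\otimes\nabla\psi_\varepsilon)\to0,\qquad\operatorname{div}(\tilde p_\varepsilon\nabla\psi_\varepsilon)\to0.\tag{5.11}$$

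By Proposition 8 it suffices to prove this for $\psi=P_N\psi_\varepsilon$ and $\tilde p=P_N\tilde p_\varepsilon$, with $N$ fixed. Then $\nabla\psi$ and $\tilde p$ are bounded with all their spatial derivatives. By (5.4) and (5.6),
$$\varepsilon\partial_t\nabla\psi+\nabla\tilde p=O(\varepsilon),\qquad\varepsilon\partial_t\tilde p+\tfrac53\Delta\psi=O(\varepsilon)\qquad\text{in }L^1_{t,x}.$$
Consequently
$$\operatorname{div}(\nabla\psi\otimes\nabla\psi)=\nabla\big(\tfrac12|\nabla\psi|^2-\tfrac3{10}\tilde p^2\big)-\tfrac35\varepsilon\partial_t(\tilde p\nabla\psi)+O(\varepsilon),$$
$$\operatorname{div}(\tilde p\nabla\psi)=-\varepsilon\partial_t\big(\tfrac12|\nabla\psi|^2+\tfrac3{10}\tilde p^2\big)+O(\varepsilon).$$
This proves (5.11).

The term $\frac13|z_\varepsilon|^2I$ in (5.8) is annihilated by $P\operatorname{div}$. Every remaining product has a strongly convergent factor, and $\operatorname{div}(pz)=0$. By (5.9),
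$$P\operatorname{div}\mathsf A_\varepsilon\to P\operatorname{div}(z\otimes z)-\nu\Delta u,\qquad\tfrac25\operatorname{div}\mathsf B_\varepsilon\to\operatorname{div}(z\theta)-\kappa\Delta\theta.$$
Applying $P$ to (5.4) and passing to the limit there and in (5.5) gives (2.2). ∎

## 6. Proof of Theorem 2(b) and (c)

**The work of the stress.** We do not know the limit of $S^\circ$, but we can identify its action on divergence-free fields.

Test (S2) against a divergence-free $\varphi\in C_c^\infty((0,T)\times\mathbb T)$. By (5.7), $J\rightharpoonup z$ in $L^1_{t,x}$. Also $\rho\to1$ in $L^\infty_tL^1_x$. So every term other than the stress converges. Comparing with (2.2), which is already proved, we get

$$\iint S^\circ:\nabla\varphi\to\iint(z\otimes z-\nu\nabla u):\nabla\varphi.$$

By (3.4) and density, this remains true with $\varphi_\varepsilon$ on the left, for any divergence-free $\varphi_\varepsilon\to\varphi$ in $L^2(0,T;C^1)$. Take $\varphi_\varepsilon=\mathbf 1_{(0,t)}W^\varepsilon$. The right side of (S3) then converges, boundedly in $t$, to
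$$E_0-\int_0^t\!\!\int_{\mathbb T}\big(z\cdot(u\cdot\nabla W)-\nu\nabla u:\nabla W\big).$$
Define
$$e(t)=E_0-\int_0^t\!\!\int_{\mathbb T}\big(\nu\nabla u:\nabla z+z\cdot(u\cdot\nabla W)+\tfrac52\kappa|\nabla\theta|^2\big).$$
By (5.10) and Fatou's lemma, for every interval $I\subset(0,T)$,

$$\limsup_{\varepsilon\to0}\int_I\varepsilon^{-2}H(F)\,dt\le\int_Ie\,dt.\tag{6.1}$$

Put $\tilde\gamma=\varepsilon^{-1}\operatorname{sgn}(G-1)\sqrt{2h(G)}$, so that $\varepsilon^{-2}H(F)=\frac12\int|\tilde\gamma|_M^2dx$. The difference $\tilde\gamma-\gamma$ is bounded in $L^2_M$ and tends to $0$ in measure. Hence $\tilde\gamma\rightharpoonup\bar k$, and (6.1) gives

$$\tfrac12\|z(t)\|^2+\tfrac54\|\theta(t)\|^2+\tfrac3{10}\|p(t)\|^2\le e(t)\quad\text{for a.e. }t.\tag{6.2}$$

**Proof of (b).** The temperature satisfies an energy equality. To see this, note that $u\cdot\nabla\theta\in L^1_{t,x}$ and $\theta\in L^2_tH^1_x$. Mollifying in $x$ shows that
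$$\int j(\theta(t))+\kappa\int_0^t\!\!\int j''(\theta)|\nabla\theta|^2=\int j(\theta^{in})$$
for all $j\in C^2$ with $j'$ and $j''$ bounded. Taking $j(0)=j'(0)=0$ and $0\le j''\uparrow1$, we get

$$\tfrac12\|\theta(t)\|^2+\kappa\int_0^t\|\nabla\theta\|^2=\tfrac12\|\theta^{in}\|^2.\tag{6.3}$$

For well-prepared data, subtract $\frac52$ times (6.3) from (6.2). This gives (2.3) for a.e. $t$, and then for all $t$ by weak continuity.

**Proof of (c).** Let $\bar u$ be the strong solution, let $u$ be any limit from (b), and put $y=u-\bar u$. We use the usual weak–strong argument. Add (2.3) to the energy equality of $\bar u-W$, and subtract the identity for $(u-W,\bar u-W)$. This gives
$$\tfrac12\|y(t)\|^2+\nu\int_0^t\|\nabla y\|^2\le-\int_0^t\!\!\int y\cdot(y\cdot\nabla\bar u)\le\int_0^t\big(\nu\|\nabla y\|^2+C\|y\|^2\big).$$
So $u=\bar u$ on $[0,T']$. Identity (6.3), applied to a difference, shows that $\theta$ is also determined. The limit is thus independent of the subsequence.

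On $[0,T']$ we now have $e=\frac12\|z\|^2+\frac54\|\theta\|^2$. By (6.2), $p=0$ there. By (6.1), $\tilde\gamma\to\bar k$ strongly in $L^2_M$ on this interval. Since $\gamma^2\le2\tilde\gamma^2$, Vitali's theorem gives $\gamma\to\bar k$ strongly as well. By (3.2) and (3.4), $\ell^2(g-\bar k)\to0$ in $L^1_M$.

Finally,
$$\frac{f_\varepsilon-M}\varepsilon(v)=(Mg)(v-\varepsilon W^\varepsilon)+\frac{M(v-\varepsilon W^\varepsilon)-M(v)}\varepsilon.$$
The right side converges to $M(\bar k+W\cdot v)$ in the stated space. ∎

## 7. Proof of Theorem 1

We adapt the scheme of [DL]. In this section $\varepsilon$ and $W$ are fixed, and constants may depend on them.

**Step 1: approximation.** Let $F_n^{in}=M\max(1/n,\min(f^{in}/M,n))$. Define $Q_n^\pm$ and $D_n$ by inserting in $Q^\pm$ and $D$ the factor
$$\lambda_n=\mathbf 1_{|w|^2+|w_*|^2\le n}\Big(1+\frac{F+F_*+F'+F'_*}n\Big)^{-2}.$$
This factor has all the collision symmetries. The map $F\mapsto Q_n(F_+)$ is bounded and Lipschitz in the supremum norm. Picard iteration along characteristics therefore solves $\mathcal TF_n=\varepsilon^{-2}Q_n(F_n)$ with datum $F_n^{in}$. The solution up to time $t$ is a measurable function of $W|_{[0,t]}$.

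We have $Q_n^-\le C_n(F_n)_+$, and $Q_n$ vanishes for $|w|^2>n$. Along characteristics, $\ell$ changes by at most a bounded factor. So $F_n$ lies between two positive Gaussians.

The usual computations are then justified. Mass is conserved, and (S2) and (S3) hold with equality, with $\mathfrak m=0$ and with $D_n$ in place of $D$. Since $\iint\ell^2F_n\le C(1+H(F_n))$, Gronwall's lemma gives

$$\sup_t\iint F_n(\ell^2+\log^+F_n)\,dx\,dw+\int_0^TD_n(F_n)\le C.\tag{7.1}$$

Thus $(F_n)$ is relatively weakly compact in $L^1$. We show that every weak cluster point $F$ is a solution, extracting subsequences freely.

Let $N_n=\int\ell F_n\,dw$ and $N=\int\ell F\,dw$. Splitting according to whether $F_n'F_{n*}'\le\Lambda F_nF_{n*}$, we have for every $\Lambda>1$

$$Q_n^-\le C\ell N_nF_n,\qquad Q_n^+\le\Lambda Q_n^-+e_n/\log\Lambda.\tag{7.2}$$

Here $e_n(t,x,w)\ge0$ is the density of $4D_n(F_n)$, which is bounded in $L^1$.

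**Step 2: velocity averages converge strongly.** Fix $\varphi\in C_c(\mathbb R^3)$ and extend $W$ by zero outside $[0,T]$. The operators
$$U_s\phi(t,\cdot)=\phi(t+s,\Phi_{t,t+s}(\cdot))$$
form a unitary group on $L^2(\mathbb R\times\mathbb T\times\mathbb R^3)$. For $c\in L^2((0,T)\times\mathbb T)$, extended by zero, let $\iota c=c(t,x)\varphi(w)$.

We claim that $\mathcal A_\tau=\tau^{-1}\int_0^\tau\iota^*U_s\,ds$ is compact for small $\tau$. Indeed,
$$\mathcal A_\tau\mathcal A_\tau^*=\tau^{-2}\int_{-\tau}^\tau(\tau-|s|)\,\iota^*U_s\iota\,ds.$$
The part $|s|<\delta$ has norm $O(\delta)$. On a ball containing $\operatorname{supp}\varphi$, the position component of $\Phi_{t,t+s}$ has $w$-derivative $\varepsilon^{-1}s(I+O(s))$. It is therefore injective in $w$, with Jacobian at least $c|s|^3$ in absolute value. Changing variables shows that the part $\delta<|s|<\tau$ has a bounded kernel on $((0,T)\times\mathbb T)^2$, so it is compact. This proves the claim.

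The functions $\phi_n=\min(F_n,K)$ are bounded in $L^2$. By (7.2), $\mathcal T\phi_n$ is bounded in $L^1$ on bounded sets of velocities. Hence
$$\Big\|\int\varphi\,\phi_n\,dw-\mathcal A_\tau\phi_n\Big\|_{L^1_{t,x}}\le C_K\tau.$$
Also $\|F_n-\phi_n\|_{L^1}\le C/\log K$. It follows that $\int\varphi F_n\,dw\to\int\varphi F\,dw$ in $L^1_{t,x}$. By (7.1), $N_n\to N$ in $L^1_{t,x}$, and we may assume a.e. convergence.

**Step 3: the collision terms.** Let $Y_n=F_nF_{n*}/(1+N_n)$ and $Y=FF_*/(1+N)$. By (7.1), the integrals of $Y_n(\ell^2+\ell_*^2+\log^+Y_n)$ are bounded. So $Y_n$ is relatively weakly compact in $L^1$ with weight $\ell+\ell_*$. Testing against tensor products and using Step 2 identifies its limit as $Y$.

Since $0\le\lambda_n\le1$ and $\lambda_n\to1$ locally in measure, $b\lambda_nY_n\rightharpoonup bY$ in $L^1$. By the collision change of variables, the same holds for the primed quantities. Integrating in $(w_*,\omega)$ gives

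$$\frac{Q_n^\pm(F_n)}{1+N_n}\rightharpoonup\frac{Q^\pm(F)}{1+N}\quad\text{in }L^1.\tag{7.3}$$

The function $(r,s)\mapsto(r-s)\log(r/s)$ is nonnegative, convex and homogeneous of degree one. Apply weak lower semicontinuity on sets where $N_n\to N$ uniformly, and use Egorov's theorem. This yields, for all $t$,

$$\int_0^tD(F)\le\liminf_n\int_0^tD_n(F_n).\tag{7.4}$$

**Step 4: proof of (S1).** Along a subsequence, $(\ell N_n)^\sharp(\cdot,y)$ converges in $L^1(0,T)$ for a.e. $y=(x,w)$. So the sets
$$E_j=\Big\{y\in\mathbb T\times B_j:\ \sup_n\int_0^T(\ell N_n)^\sharp(t,y)\,dt\le j\Big\}$$
cover almost all of phase space.

By (7.2), $\partial_tF_n^\sharp\ge-C(\ell N_n)^\sharp F_n^\sharp$. On $E_j$ this gives $F_n^\sharp(t)\le C_jF_n^\sharp(T)$, and therefore
$$(Q_n^-)^\sharp\le C_j(\ell N_n)^\sharp\big(K+(F_n^\sharp(T)-K)_+\big).$$
The first term converges in $L^1((0,T)\times E_j)$. The second has integral at most $C_j/\log K$. So $(Q_n^-)^\sharp$ is uniformly integrable on $(0,T)\times E_j$, and by (7.2) so is $(Q_n^+)^\sharp$.

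By (7.3) and the a.e. convergence of $N_n$, their weak limits are $Q^\pm(F)^\sharp$. Passing to the limit in the integral equation gives (S1), after changing $F$ on a null set.

**Step 5: proof of (S2) and (S3).** Let $\int w\otimes wF\,dw+\mathfrak m$ be the weak-$*$ limit of $\int w\otimes wF_n\,dw$ in $L^\infty(0,T;\mathcal M)$. Truncation in $w$ shows that $\mathfrak m\ge0$. Equation (S2) and the right side of (S3) are linear in the moments, so they pass to the limit.

Up to a term affine in the mass, $H(F_n)=\iint F_n\log F_n+\frac12\iint|w|^2F_n$. The first integral is weakly lower semicontinuous under a second-moment bound. The second produces $\frac12\int\operatorname{tr}\mathfrak m$. Integrating over arbitrary time intervals and using (7.4) gives (S3).

**Step 6: random $W$.** Regard the $F_n$ as random elements of a compact metric space $\mathcal K$, namely the nonnegative measures on $(0,T)\times\mathbb T\times\mathbb R^3$ with a fixed mass bound and the vague topology.

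We use compactness for stable convergence [JM]. There are a subsequence and a probability $\bar{\mathbb P}$ on $\Omega\times\mathcal K$ such that
$$\mathbb E\,\phi(\cdot,F_n)\to\int\phi\,d\bar{\mathbb P}$$
for every bounded measurable $\phi$ that is continuous in its second variable.

Take $\phi(\cdot,F)=\inf_{n\ge j}\operatorname{dist}(F,F_n(\cdot))$ for each $j$. This shows that $F$ is $\bar{\mathbb P}$-a.s. a cluster point of $(F_n)$, and hence a solution.

If $\phi$ is a continuous function of $F|_{(0,t)}$, then $\bar{\mathbb E}[\phi(F)\mid\mathcal F]$ is the weak $L^2$ limit of the $\mathcal F_t$-measurable variables $\phi(F_n)$. So $F$ is non-anticipating. ∎

## 8. Proofs of Theorem 3 and Corollary 4

**Theorem 3(a).** Index the sequence by $n$, and let $V_n=(Pu^{\varepsilon_n},\theta^{\varepsilon_n})$. Let $\Gamma_n$ be the set of all pairs $(W,V)$ produced by solutions with parameter $\varepsilon_n$ and the given datum.

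Fix $\delta>0$. Choose a compact $K\subset\mathcal W$ that contains each $W^{\varepsilon_n}$ with probability at least $1-\delta$. For each $n$, choose a compact $K_n$ that contains $V_n$ with probability at least $1-\delta$.

The set $\bigcup_n\Gamma_n\cap(K\times K_n)$ is relatively compact. Indeed, a sequence in it has either a subsequence with constant $n$, or one with $n\to\infty$ and convergent $W$, to which Theorem 2 applies. This proves tightness.

By the portmanteau theorem, every limit law is carried by $\bigcap_j\overline{\bigcup_{n\ge j}\Gamma_n}$. By Theorem 2, each point of this set is a weak solution, and a Leray solution for well-prepared data.

**Theorem 3(b).** Let $\phi$ be a bounded continuous function of $V|_{(0,s)}$ and of finitely many values of $W$ at times up to $s$. By (2.4),
$$\mathbb E\big[(W^{\varepsilon_n}(t)-W^{\varepsilon_n}(s))\,\phi(W^{\varepsilon_n},V_n)\big]\to0,$$
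and the integrands are uniformly integrable. So $W$ is a martingale for the joint filtration of the limit. It is continuous with quadratic variation $t\,\mathcal C$. By Lévy's theorem it is a Wiener process for that filtration.

Since $\partial_tz\in L^\infty_tH^{-4}_x$ and $W$ takes values in $H^4$, Itô's formula gives
$$d(z,W)=(z,dW)+\int_{\mathbb T}\big(z\cdot(u\cdot\nabla W)-\nu\nabla u:\nabla W\big)dx\,dt,$$
$$\tfrac12\,d\|W\|^2=(W,dW)+\tfrac12\operatorname{Tr}\mathcal C\,dt.$$
Adding both identities to (2.3) gives (2.5).

**Theorem 3(c).** By the weak–strong argument of §6, under every limit law $(u,\theta)$ is the strong solution determined by $W$. So the limit law is unique.

For the convergence of $\varepsilon^{-1}(f_\varepsilon-M)$, use Skorokhod's representation to realize $W^\varepsilon\to W$ almost surely. Sample each $F_\varepsilon$ from its conditional law given $W^\varepsilon$, and apply Theorem 2(c) path by path. ∎

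**Corollary 4.** Write $\delta=\delta_\varepsilon$, so that $W^\varepsilon(t)=\delta\int_0^{t/\delta^2}m(s)\,ds$. We use Gordin's martingale decomposition. The variables $Z_j=\int_j^\infty\mathbb E[m(s)\mid\mathcal F_j]\,ds$ are uniformly bounded in $H^4$, and
$$X_j=\int_0^jm(s)\,ds+Z_j-Z_0$$
is a martingale with bounded, stationary, ergodic increments. Moreover $W^\varepsilon(t)=\delta X_{\lfloor t/\delta^2\rfloor}+O(\delta)$ in $H^4$, uniformly in $t$.

The invariance principle for stationary ergodic martingale differences [Bi, §18] applies to every finite-dimensional projection of $X$. Doob's inequality makes the remaining components uniformly small. Thus $W^\varepsilon$ converges in law in $C([0,T];H^4)\subset C([0,T];C^2)$ to a Wiener process. Its covariance is $\lim\mathbb E[W^\varepsilon(1)\otimes W^\varepsilon(1)]=\mathcal C$.

Set $\mathcal G_s^\varepsilon=\mathcal F_{s/\delta^2}\vee\sigma(F_\varepsilon|_{(0,s)})$. Since $F_\varepsilon$ is non-anticipating,
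$$\mathbb E[W^\varepsilon(t)-W^\varepsilon(s)\mid\mathcal G_s^\varepsilon]=\delta\int_{s/\delta^2}^{t/\delta^2}\mathbb E[m(r)\mid\mathcal F_{s/\delta^2}]\,dr=O(\delta).$$
The martingale decomposition also bounds $\mathbb E\|W^\varepsilon(t)\|^2$. Hence (2.4) holds. ∎
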